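\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\PP{\mathbb{P}}\def\kk{\Bbbk}
\def\cE{\mathcal{E}}\def\cK{\mathcal{K}}
\def\ux{{\underline{x}}}\def\ep{\epsilon}\def\om{\omega}\def\di{\partial}
\def\ord{\operatorname{ord}}\def\jet{\operatorname{jet}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\title[Splitting of the completion map]{Splitting of the completion map for rings of $C^\infty$-germs.\\
(The multiplicative Borel lemma in several variables is independent of ZFC)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By Borel's lemma the Taylor map $C^\infty(\R^n,o)\to\R[[\ux]]$ is onto. For $n=1$ it has been known since the 1970s
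that this map has a right inverse which is a homomorphism of rings.

We prove that for every $n\ge2$ the existence of such a right inverse is independent of the usual axioms of set theory (ZFC).
It exists under the Continuum Hypothesis. It does not exist under the Proper Forcing Axiom, nor in a model obtained
without large cardinals.

With no additional axioms, the Taylor map splits over every subalgebra with at most $\aleph_1$ generators,
and for $n\ge2$ no splitting is the identity on all the convergent series.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Denote by $\cE_n=C^\infty(\R^n,o)$ the ring of germs of real smooth functions at the origin.
Borel's lemma supplies a smooth representative for each formal power series. Thus the Taylor map $T$ fits into the exact sequence
\begin{equation}\label{Eq.Borel}
0\to(\ux)^\infty\to\cE_n\stackrel{T}{\longrightarrow}\R[[\ux]]\to0,\qquad \ux=(x_1,\dots,x_n).
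\end{equation}
Can the representatives of all the series be chosen at once, so that sums go to sums and products to products? In algebraic terms:
\begin{equation}\label{Eq.Question}
\text{\em Is there a ring homomorphism $s:\R[[\ux]]\to\cE_n$ with $T\circ s=Id$?}
\end{equation}
Such an $s$ is called a {\em section}. It would transfer every polynomial identity between formal series to smooth germs.

For $n=1$ a section exists. This was proved in the 1970s by Reichard \cite{Reichard} and Shiota \cite[Theorem 2]{Shiota},
see also van der Put \cite{vdPut}. It gives an endomorphism $s\circ T$ of $\cE_1$ that is not induced by any smooth map.
The case $n=1$ is special, because $\R[[x]]$ is a discrete valuation ring. Already for $n=2$ the germ $s(F)$ has to match the
representatives of the restrictions of $F$ to continuum many formal curves. In any dimension, Tougeron's approximation theorem \cite{Tougeron}
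lifts a formal solution of a finite analytic system, and hence gives a section over any finitely generated subalgebra.
To our knowledge, question \eqref{Eq.Question} has remained open for every $n\ge2$.

\medskip

We show that {\em for each $n\ge2$ question \eqref{Eq.Question} is undecidable in ZFC}. More precisely:
\begin{itemize}
\item The Proper Forcing Axiom (PFA) implies that there is no section, not even over the subring $\Q[[x_1,x_2]]$.
The same holds in a forcing extension of G\"odel's universe $L$, so no large cardinals are needed. (Theorem \ref{Thm.No}.)
\item In ZFC a section exists over every $\R$-subalgebra of $\R[[\ux]]$ with at most $\aleph_1$ generators.
Hence the Continuum Hypothesis (CH) gives an $\R$-linear section over all of $\R[[\ux]]$, for every $n$. (Theorem \ref{Thm.Yes}.)
\item The latter section can be made to fix any countable set of convergent series. For $n\ge2$ no section fixes all of them.
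(Proposition \ref{Thm.Convergent}.)
\end{itemize}

The construction of sections starts from the method that Belitskii and Kerner \cite{BK} use for the surjectivity of general completion maps,
a descendant of the usual proof of Borel's lemma. They write an element of a projective limit as a series, and multiply its terms by cutoff functions
with rapidly shrinking supports. The conditions to be preserved there are linear, namely membership in ideals. Our conditions are polynomial,
and multiplication by a cutoff destroys them. We therefore join consecutive partial solutions by homotopies, and substitute the cutoff
for the time variable. The homotopies come from Popescu's desingularization theorem.

This method copes with countably many conditions at a time. For the negative result we force a series $F(x,y)$ that imposes $\aleph_1$ conditions
on $s(F)$, which no smooth germ can meet. The forcing scheme is the one developed for the Open Coloring Axiom by Abraham--Rubin--Shelah \cite{ARS}
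and Todor\v cevi\'c \cite{Todorcevic}, and the obstruction is modelled on Luzin's gaps. Analytic functions subject to uncountably many interpolation
conditions have been forced before, for other purposes, see \cite{Burke}, \cite{KS}, \cite{SW}. The main new ingredient is lemma \ref{Thm.Noncovering},
which shows that this scheme applies to {\em every} choice of representatives.

\subsection{The structure of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the notation, lists the results we quote, and proves a combinatorial lemma on open graphs.
\item gives the obstruction to splitting. Sections \ref{Sec.Obstructing}--\ref{Sec.Noncovering} use only ZFC, the forcing is confined to \S\ref{Sec.Forcing}.
\item constructs the sections. It does not depend on \S3.
\item deduces the independence, and treats analytic quotients and infinite systems of equations.
\item shows that several natural additional requirements on a section cannot be met.
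\end{enumerate}

\section{Preparations}
\subsection{Notations and conventions}
\begin{enumerate}[\bf i.]
\item Rings are commutative and unital. The ring $\R\{\ux\}$ of convergent series is regarded as a subring both of $\R[[\ux]]$ and of $\cE_n$.
\item A {\em section over} a subring $A\subseteq\R[[\ux]]$ is a ring homomorphism $s:A\to\cE_n$ with $T(s(f))=f$ for all $f\in A$.
No continuity is assumed.
\item For a series $\phi$ in one variable, $\ord\phi$ is its order and $\jet_N\phi$ is its Taylor polynomial of degree $N$.
\item A statement is proved in ZFC unless a further axiom is named in it.
\end{enumerate}

\subsection{Results from commutative algebra}\label{Sec.Algebra}
A homomorphism of Noetherian rings is {\em regular} if it is flat with geometrically regular fibres.
A $B$-algebra is {\em standard smooth} if it has the form
\begin{equation}\label{Eq.Standard}
S=B[y_1,\dots,y_p,z_1,\dots,z_q]/(P_1,\dots,P_q),\quad\text{with $\det(\di P/\di z)$ invertible in $S$.}
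\end{equation}
We use the following theorems.
\begin{enumerate}[\bf i.]
\item (\cite[Theorem 102]{Matsumura}) Let $A$ be a regular local ring of dimension $n$ with a coefficient field $\kk$ of characteristic zero.
Suppose there are $x_1,\dots,x_n\in A$ and $\kk$-derivations $D_1,\dots,D_n$ of $A$ with $D_ix_j=\delta_{ij}$. Then $A$ is excellent.
Recall also that localizations of finitely generated algebras over an excellent ring are excellent.
\item (Andr\'e, \cite{Andre}) A flat local homomorphism of Noetherian local rings, with excellent source and geometrically regular closed fibre, is regular.
\item (Popescu, \cite{Popescu}, \cite[Tag 07GC]{Stacks}) If $B\to A$ is regular then $A$ is a filtered colimit of smooth $B$-algebras.
\item (\cite[Tag 00TA]{Stacks}) If $S$ is smooth over $B$ and $\mathfrak p\subset S$ is prime, then $S[g^{-1}]$ is standard smooth over $B$
for some $g\notin\mathfrak p$.
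\end{enumerate}

\subsection{Results from set theory}\label{Sec.Sets}
For the basics of forcing see \cite{Jech}. PFA says that for a proper poset and $\aleph_1$ of its dense subsets there is a filter meeting all of them.
A $\sigma$-closed forcing followed by a forcing with the countable chain condition (ccc) is proper. The collapse of $2^{\aleph_0}$ to $\aleph_1$
by countable conditions is $\sigma$-closed, adds no reals, and forces CH. Finite support iterations of ccc posets are ccc.

In $L$ one has the generalized continuum hypothesis, and Jensen's diamond principle on the set of ordinals $\alpha<\om_2$ of cofinality $\om_1$, \cite{Jensen}.
We use the diamond in this form. Enumerate in type $\om_2$ the set $H(\om_2)$ of all sets of hereditary cardinality $\le\aleph_1$,
and let $H_\alpha$ consist of the first $\alpha$ elements. There are sets $D_\alpha\subseteq H_\alpha$ such that for every $D\subseteq H(\om_2)$ the set
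\begin{equation}\label{Eq.Diamond}
\{\alpha<\om_2\mid \operatorname{cf}\alpha=\om_1,\ D\cap H_\alpha=D_\alpha\}\quad\text{is stationary.}
\end{equation}

\subsection{Thinning out for countably many open graphs}\label{Sec.Thinning}
Let $X$ be a separable metric space with a countable family of {\em open graphs}, i.e.\ of open symmetric sets $G_i\subset X\times X$ that miss the diagonal.
Call $X'\subseteq X$ {\em free} if $(X'\times X')\cap G_i=\varnothing$ for at least one $i$.
For a single graph the next lemma is the key step in Todor\v cevi\'c's treatment of the Open Coloring Axiom \cite{Todorcevic}. We follow his argument.

\begin{Lemma}\label{Thm.Thinning}
Assume CH, and suppose $X$ is not a countable union of free sets. Then there is $Y\subseteq X$ of cardinality $\aleph_1$ with the following property.
Take any indices $i_1,\dots,i_d$ and any tuples $a^\nu=(a^\nu_1,\dots,a^\nu_d)\in Y^d$, $\nu<\om_1$, such that all the points $a^\nu_j$ are distinct.
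Then for some $\mu\ne\nu$ one has $(a^\mu_j,a^\nu_j)\in G_{i_j}$ for all $j$.
\end{Lemma}
\begin{proof}
By CH we can list the closed subsets of all the finite powers of $X$ as $C_\xi\subseteq X^{d_\xi}$, $\xi<\om_1$.
Choose distinct points $p_\alpha$, $\alpha<\om_1$, recursively, so that $p_\alpha$ lies in no free set of the form
\[
\{q\in X\mid (w,q)\in C_\xi\},\qquad \xi<\alpha,\quad w\in\{p_\beta\mid\beta<\alpha\}^{d_\xi-1}.
\]
This is possible, since singletons are free, and so each step excludes only countably many free sets. Put $Y=\{p_\alpha\}$.

We argue by induction on $d$, the case $d=0$ being trivial. After passing to an uncountable subfamily and permuting the coordinates,
the last entry of each $a^\nu$ has the largest index $\alpha$ among its entries. The closure of $\{a^\nu\}$ is some $C_\xi$.
Discard the countably many tuples whose last entry has index $\le\xi$. Write $a^\nu=(w^\nu,a^\nu_d)$.
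The fibre of $C_\xi$ over $w^\nu$ contains $a^\nu_d$, so it is not free. Hence it contains points $q^\nu,r^\nu$ with $(q^\nu,r^\nu)\in G_{i_d}$.

Take neighbourhoods $O\ni q^\nu$, $O'\ni r^\nu$ from a countable base, with $O\times O'\subseteq G_{i_d}$. Uncountably many $\nu$ share the same $O,O'$.
By induction, among these there are $\mu,\nu$ with $(w^\mu_j,w^\nu_j)\in G_{i_j}$ for $j<d$.
Then the points $(w^\mu,q^\mu)$ and $(w^\nu,r^\nu)$ of $C_\xi$ are adjacent in every coordinate.
The graphs are open, so the same holds for two members of the family $\{a^\nu\}$. These members are distinct because the graphs miss the diagonal.
\end{proof}

\section{The obstruction to the splitting}\label{Sec.No}
The goal of this section is the following.
\begin{Theorem}\label{Thm.No}
Consider the statement: {\em ``$T:\cE_2\to\R[[x,y]]$ has no section over $\Q[[x,y]]$''}.
\begin{enumerate}[1.]
\item It follows from PFA.
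\item It holds in a ccc forcing extension of $L$ in which $2^{\aleph_0}=\aleph_2$.
\end{enumerate}
In both cases question \eqref{Eq.Question} has a negative answer for all $n\ge2$.
\end{Theorem}
The last assertion is immediate. Given a section over $\R[[\ux]]$, apply it to $\Q[[x_1,x_2]]$ and restrict the germs to the plane $x_3=\dots=x_n=0$.

The idea of the proof is as follows. A section turns each formal curve $y=\phi(x)$ into a smooth curve, and each identity $F(x,\phi)=\psi$
prescribes $s(F)$ along a short piece of that curve. Among uncountably many such pieces, infinitely many have length bounded from below.
On these the prescribed values must obey the mean value theorem. We produce $F$ for which they do not.

\subsection{Obstructing sets}\label{Sec.Obstructing}
Let $\cK=x^2\Q[[x]]$, with the $x$-adic metric. This space is complete and separable.
A {\em ball of level $\ell\ge2$} is a subset $\phi+x^\ell\Q[[x]]\subseteq \cK$. There are countably many balls.
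Let $W=\{(x,y)\mid 0\le x\le1,\ |y|\le x\}$.

\begin{Definition}
A {\em system of representatives} assigns to each $\phi\in\cK$ two continuous functions, $\bar\phi:[0,1]\to\R$ and $\tilde\phi:W\to\R$,
such that $|\bar\phi(x)|\le x$ and, for every $N$,
\begin{equation}\label{Eq.Asymptotics}
\bar\phi(x)-\jet_N\phi(x)=O(x^{N+1}),\qquad \tilde\phi(x,y)-\jet_N\phi(x)=O(x^{N+1})\ \text{ uniformly on }W.
\end{equation}
The dependence on $\phi$ is arbitrary.
\end{Definition}

Fix such a system. Let $X=\cK\times\cK$, with the metric induced by the embedding
\[
X\ni(\phi,\psi)\longmapsto(\phi,\psi,\bar\phi,\tilde\psi)\in\cK\times\cK\times C^0[0,1]\times C^0(W).
\]
Thus $X$ is a separable metric space. Let $k\ge1$. Call two points $p=(\phi,\psi)$, $p'=(\phi',\psi')$ {\em $k$-coherent} if
\begin{equation}\label{Eq.Coherent}
\tfrac12|\bar\phi'(x)-\bar\phi(x)|\ \le\ \big|(\tilde\psi'-\tilde\psi)\big(x,\bar\phi'(x)\big)\big|\ \le\ 2|\bar\phi'(x)-\bar\phi(x)|
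\qquad\text{for all }x\in[0,\tfrac1k],
\end{equation}
and the same holds with $p,p'$ interchanged. (In this section primes never denote derivatives.)
This is a closed condition on $(p,p')\in X\times X$, and it becomes weaker as $k$ grows.

A series $F\in y+x\Q[[x,y]]$ {\em interpolates} a set $S\subseteq X$ if $F(x,\phi)=\psi$ for all $(\phi,\psi)\in S$.

\begin{Definition}\label{Def.Obstructing}
A set $S\subseteq X$ is {\em obstructing} if
\begin{enumerate}[(a)]
\item each finite subset of $S$ is interpolated by some $F\in y+x\Q[[x,y]]$;
\item for each $k\ge1$, no $k+1$ distinct points of $S$ are pairwise $k$-coherent.
\end{enumerate}
\end{Definition}
A set is obstructing iff all its finite subsets are. Each singleton is obstructing, take $F=y+\psi-\phi$.

\begin{Remark}\label{Re.Linear}
Condition (a) implies that a single $F$ interpolates the whole of $S$. Indeed, comparing the coefficients in $F(x,\phi)=\psi$ gives a system of
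$\Q$-linear equations on the coefficients of $F$, each equation involving finitely many unknowns.
Such a system is solvable as soon as no finite linear combination of its equations reads $0=1$. This holds if all the finite subsystems are solvable.
\end{Remark}

\begin{Lemma}\label{Thm.Section.gives.system}
If $T$ has a section over $\Q[[x,y]]$, then some system of representatives has no uncountable obstructing set.
\end{Lemma}
\begin{proof}
Let $s$ be the section. The map $(s(x),s(y))$ is a germ of diffeomorphism whose Taylor series is the identity.
Composing all the germs with its inverse, we can assume $s(x)=x$ and $s(y)=y$.

For $\phi\in\cK$ let $\tilde\phi$ be a continuous function on $W$ that agrees with $s(\phi)$ near the origin.
By the implicit function theorem, the zero set of $s(y-\phi)=y-s(\phi)$ is the graph of a smooth germ in $x$, with Taylor series $\phi$.
This germ is $O(x^2)$, so it has a continuous representative $\bar\phi$ on $[0,1]$ with $|\bar\phi(x)|\le x$. Taylor's formula gives \eqref{Eq.Asymptotics}.

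Suppose $S$ is an uncountable obstructing set for this system. Take $F$ interpolating $S$, and a function $f\in C^\infty(\R^2)$ with the germ $s(F)$.
For $p=(\phi,\psi)\in S$ we have $F-\psi\in(y-\phi)\Q[[x,y]]$ and $\di_y(F-\psi)(0,0)=1$.
Hence there is $k=k(p)$ such that on $W\cap\{x\le\frac1k\}$ the function $h_p:=f-\tilde\psi$ is smooth and satisfies
\[
h_p(x,\bar\phi(x))=0,\qquad \tfrac12\le\di_yh_p\le2.
\]
Suppose $k(p)=k(p')=k$. Then for $x\le\frac1k$
\[
h_p(x,\bar\phi'(x))-h_p(x,\bar\phi(x))=(f-\tilde\psi)(x,\bar\phi'(x))=(\tilde\psi'-\tilde\psi)(x,\bar\phi'(x)).
\]
The mean value theorem on a vertical segment of $W$ gives \eqref{Eq.Coherent}. By symmetry $p,p'$ are $k$-coherent.
Some value of $k(p)$ occurs infinitely often, and this contradicts (b).
\end{proof}

\subsection{Doubling the points of a finite obstructing set}
For $\lambda\in1+x\Q[x]$ and $m\ge1$ let $G_{\lambda,m}\subset X\times X$ consist of the pairs $p=(\phi,\psi)$, $p'=(\phi',\psi')$ such that
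\begin{equation}\label{Eq.Graphs}
m\le\ord(\phi'-\phi)<\infty,\qquad \frac{\psi'-\psi}{\phi'-\phi}\in\lambda+x^m\Q[[x]],\qquad p,p'\text{ are not $m$-coherent.}
\end{equation}
These are countably many open graphs on $X$. From now on ``free'' refers to this family.

\begin{Lemma}\label{Thm.Doubling}
Let $\{p_1,\dots,p_d\}$ be an obstructing set of $d\ge1$ points. There exist $m$, $\lambda_1,\dots,\lambda_d$ and neighbourhoods $O_j\ni p_j$
with the following property. Suppose $J\subseteq\{1,\dots,d\}$, and for $j\in J$ we are given $p'_j\in O_j$ with $(p_j,p'_j)\in G_{\lambda_j,m}$.
Then $\{p_1,\dots,p_d\}\cup\{p'_j\}_{j\in J}$ is obstructing.
\end{Lemma}
\begin{proof}
Write $p_j=(\phi_j,\psi_j)$, and let $F$ interpolate these points. In particular the $\phi_j$ are distinct. Put
\[
N=\sum_{j<l}\ord(\phi_j-\phi_l),\qquad m=2N+2d,\qquad \lambda_j=\jet_m\big(\di_yF(x,\phi_j)\big).
\]
Choose the $O_j$ so that for all $k<2d$ and $j\neq l$: if $p_j,p_l$ are not $k$-coherent, then no point of $O_j$ is $k$-coherent with a point of $O_l$.

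\medskip\noindent{\em Condition (a).}
Let $j\in J$ and $l\ne j$. Since $m>N$, the differences $\phi'_j-\phi_l$ and (for $l\in J$) $\phi'_j-\phi'_l$ have the same order as $\phi_j-\phi_l$.
Both $\psi'_j-\psi_j$ and $F(x,\phi'_j)-F(x,\phi_j)$ belong to $(\phi'_j-\phi_j)(\lambda_j+x^m\Q[[x]])$. Therefore
\[
e_j:=\frac{\psi'_j-F(x,\phi'_j)}{\prod_{l=1}^d(\phi'_j-\phi_l)}\in x^{m-N}\Q[[x]].
\]
Consequently the Lagrange polynomial
\[
P:=\sum_{j\in J}e_j\prod_{l\in J\setminus\{j\}}\frac{y-\phi'_l}{\phi'_j-\phi'_l}
\]
lies in $x^{m-2N}\Q[[x]][y]$. The series $F+P\cdot\prod_{l=1}^d(y-\phi_l)\in y+x\Q[[x,y]]$ interpolates the enlarged set.

\medskip\noindent{\em Condition (b).}
Take $k+1$ distinct points of the enlarged set, so that $k<2d\le m$. If both $p_j$ and $p'_j$ occur among them, then these two are not $m$-coherent,
hence not $k$-coherent. Otherwise the points have $k+1$ distinct indices. For two of these indices, $j$ and $l$, the points $p_j,p_l$ are not $k$-coherent.
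By the choice of $O_j,O_l$, neither are the chosen points with these indices.
\end{proof}

\subsection{Free sets do not cover}\label{Sec.Noncovering}
\begin{Lemma}\label{Thm.Noncovering}
For any system of representatives, $X$ is not a countable union of free sets.
\end{Lemma}
\begin{proof}
Suppose $X=\bigcup_{i\ge1}X_i$, where $X_i$ contains no pair from $G_{\lambda_i,m_i}$. We use this through the following implication.
\begin{quote}
$(*)$\quad Let $(\phi,\psi),(\phi',\psi')\in X_i$, with $m_i\le e:=\ord(\psi'-\psi)<\infty$.
If $\phi'\equiv\phi+(\psi'-\psi)/\lambda_i \pmod{x^{e+m_i}}$, then these points are $m_i$-coherent.
\end{quote}
Indeed, such a pair satisfies the first two conditions of \eqref{Eq.Graphs}, so it violates the third.

Put $X_i^\psi=\{\phi\mid(\phi,\psi)\in X_i\}$. For a ball $U$ let $\Psi_{i,U}$ be the set of all $\psi\in\cK$ for which $X_i^\psi\cap U$
is $x$-adically dense in $U$. Give $\Psi_{i,U}$ the separable metric induced by $\psi\mapsto(\psi,\tilde\psi)\in\cK\times C^0(W)$.
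Call $\psi\in\cK$ {\em ordinary} if it is not an isolated point of any $\Psi_{i,U}$. All but countably many $\psi$ are ordinary.
In the variable $\phi$ we use only the $x$-adic metric.

\medskip\noindent{\bf Step 1.} (Automatic continuity.)
{\em Let $\psi\in\Psi_{i,U}$ be ordinary. Then the map $\phi\mapsto\bar\phi|_{[0,1/m_i]}$, defined on $X_i^\psi\cap U$, extends to a continuous map
$\Theta_{i,U,\psi}:U\to C^0[0,\frac1{m_i}]$.}

It suffices to prove the uniform continuity. Given $\ep>0$, choose $\psi'\in\Psi_{i,U}\setminus\{\psi\}$ such that $\sup_W|\tilde\psi'-\tilde\psi|<\ep$,
and $e:=\ord(\psi'-\psi)$ is at least $m_i$ and at least the level of $U$.
Let $\phi_1,\phi_2\in X_i^\psi\cap U$ be congruent modulo $x^{e+m_i}$. The series $\phi_1+(\psi'-\psi)/\lambda_i$ lies in $U$.
By density it is congruent modulo $x^{e+m_i}$ to some $\phi'\in X_i^{\psi'}$.
By $(*)$ the point $(\phi',\psi')$ is $m_i$-coherent with both $(\phi_1,\psi)$ and $(\phi_2,\psi)$.
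The left inequality of \eqref{Eq.Coherent} gives $|\bar\phi'-\bar\phi_j|\le2\ep$ on $[0,\frac1{m_i}]$, for $j=1,2$. Hence $|\bar\phi_1-\bar\phi_2|\le4\ep$ there.

\medskip\noindent{\bf Step 2.} (Removing the dependence on $\psi$.)
For a fixed $\psi$ we have $\cK=\bigcup_iX_i^\psi$. The part of $X_i^\psi$ outside the interior of its closure is nowhere dense.
Hence the sets $X_i^\psi\cap U$, taken over all $(i,U)$ with $\psi\in\Psi_{i,U}$, cover a comeager subset of $\cK$.

Fix one ordinary $\psi_0$. By Baire's theorem, for each ordinary $\psi$ there are pairs $(i,U)$, $(i_0,U_0)$ and a ball $V\subseteq U\cap U_0$ such that
\[
\psi\in\Psi_{i,U},\qquad\psi_0\in\Psi_{i_0,U_0},\qquad X_i^\psi\cap X_{i_0}^{\psi_0}\cap V\ \text{ is dense in }V.
\]
The data $(i,U,i_0,U_0,V)$ are the same for all $\psi$ in some uncountable set $\Psi$.
Put $r=\min(\frac1{m_i},\frac1{m_{i_0}})$ and $\Theta(\phi)=\Theta_{i_0,U_0,\psi_0}(\phi)|_{[0,r]}$ for $\phi\in V$.
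For $\psi\in\Psi$ the continuous maps $\Theta$ and $\Theta_{i,U,\psi}(\cdot)|_{[0,r]}$ agree on a dense subset of $V$, hence on $V$. Therefore
\begin{equation}\label{Eq.Theta}
\Theta(\phi)=\bar\phi|_{[0,r]}\qquad\text{for all }\psi\in\Psi\text{ and all }\phi\in X_i^\psi\cap V.
\end{equation}
By density, $|\Theta(\phi)(x)|\le x$ for all $\phi\in V$.

\medskip\noindent{\bf Step 3.} (The map $\Theta$ is unbounded.)
As $\Psi$ is uncountable, it contains $\psi\ne\psi'$ for which $e:=\ord(\psi'-\psi)$ is at least $m_i$ and at least the level of $V$.
Interchanging them if needed, we have $\psi'-\psi=bx^e+\cdots$ with $b>0$. Put $\Delta=(\psi'-\psi)/\lambda_i=bx^e+\cdots$, thus $V+\Delta=V$.
By \eqref{Eq.Asymptotics} there is $x_0\in(0,r]$ such that
\[
(\tilde\psi'-\tilde\psi)(x,y)\ge\tfrac b2x^e\qquad\text{for }(x,y)\in W,\ x\le x_0.
\]
Take any $\phi\in X_i^\psi\cap V$ and $\phi'\in X_i^{\psi'}\cap V$ with $\phi'\equiv\phi+\Delta\pmod{x^{e+m_i}}$.
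By $(*)$ and the right inequality of \eqref{Eq.Coherent} we get $|\bar\phi'(x)-\bar\phi(x)|\ge\frac b4x^e>0$ on $(0,x_0]$.
By \eqref{Eq.Asymptotics} the continuous function $\bar\phi'-\bar\phi$ is positive for small $x>0$. So it is positive on all of $(0,x_0]$, and
\[
\bar\phi'(x_0)\ge\bar\phi(x_0)+\delta,\qquad\text{where }\delta:=\tfrac b4x_0^e.
\]
Here $x_0$ and $\delta$ do not depend on $\phi,\phi'$. Both $X_i^\psi\cap V$ and $X_i^{\psi'}\cap V$ are dense in $V$.
Hence \eqref{Eq.Theta} and the continuity of $\Theta$ give
\[
\Theta(\phi+\Delta)(x_0)\ge\Theta(\phi)(x_0)+\delta\qquad\text{for every }\phi\in V.
\]
Then $\Theta(\phi+j\Delta)(x_0)\to\infty$ as $j\to\infty$. This contradicts the bound $|\Theta(\cdot)(x_0)|\le x_0$.
\end{proof}

\subsection{Proof of theorem \ref{Thm.No}}\label{Sec.Forcing}
By lemma \ref{Thm.Section.gives.system} it suffices to arrange that every system of representatives has an uncountable obstructing set.

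As usual, a continuous function is coded by its values at the rational points, and is recovered from this code in a forcing extension.
Thus a system is a set of reals, the codes of the triples $(\phi,\bar\phi,\tilde\phi)$. Conditions \eqref{Eq.Asymptotics} and \eqref{Eq.Coherent}
can be tested at the rational points. Condition (a) can be tested on finite linear systems over $\Q$, by remark \ref{Re.Linear}.
So these conditions, and the property of being obstructing, are absolute between a model and its forcing extensions.

\medskip\noindent{\bf Step 1.}
{\em Under CH, for each system of representatives there is a ccc poset of cardinality $\aleph_1$ that adds an uncountable obstructing set.}

By lemma \ref{Thm.Noncovering} we can take $Y\subseteq X$ as in lemma \ref{Thm.Thinning}.
Let $\PP$ consist of the finite obstructing subsets of $Y$, ordered by reverse inclusion.

Take $\aleph_1$ distinct conditions $a^\nu=\{p^\nu_1,\dots,p^\nu_{d}\}$; we can assume they have the same size $d$.
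By the $\Delta$-system lemma we can assume that, for some $J\subseteq\{1,\dots,d\}$, the points $p^\nu_j$ with $j\notin J$ do not depend on $\nu$,
while the points $p^\nu_j$ with $j\in J$ are all distinct. Apply lemma \ref{Thm.Doubling} to each $a^\nu$, taking the neighbourhoods from a countable base.
We can assume the resulting data $m,\lambda_j,O_j$ do not depend on $\nu$.
Lemma \ref{Thm.Thinning} gives $\mu\ne\nu$ with $(p^\mu_j,p^\nu_j)\in G_{\lambda_j,m}$ for all $j\in J$.
Since $p^\nu_j\in O_j$, the set $a^\mu\cup a^\nu$ is obstructing. Thus $\PP$ is ccc.

The union of a generic filter is obstructing. Suppose it is forced to be countable. By ccc it is then forced to lie in a countable set $Y_0\subset Y$
of the ground model. This is absurd, as $\{p\}\in\PP$ for $p\in Y\setminus Y_0$.
So some condition forces the union to be uncountable. Restrict $\PP$ below this condition.

\medskip\noindent{\bf Step 2.} (Part 1.)
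Assume PFA and fix a system of representatives. Collapse $2^{\aleph_0}$ to $\aleph_1$ by countable conditions.
No reals are added, so the system is still defined on all of $\cK$. Now force with the poset of Step 1.
The two-step forcing is proper, and adds an injective map $\om_1\to X$ with obstructing image.
For each $\alpha<\om_1$ the conditions that decide its value at $\alpha$ are dense.
A filter meeting these $\aleph_1$ dense sets defines an injective map $\om_1\to X$ in the ground model.
Each finite part of its image is forced, by one condition of the filter, to be obstructing. By absoluteness the image is obstructing.

\medskip\noindent{\bf Step 3.} (Part 2.)
Work in $L$, with $H_\alpha$ and $D_\alpha$ as in \S\ref{Sec.Sets}. Define a finite support iteration $(\PP_\alpha)_{\alpha\le\om_2}$
of ccc posets on subsets of $\om_1$. With the usual coding, $\PP_{\om_2}\subset H(\om_2)$, and for $\alpha<\om_2$ the poset $\PP_\alpha$
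has cardinality $\le\aleph_1$ and forces CH. If $D_\alpha$ is a $\PP_\alpha$-name that is forced to be a system of representatives,
then the $\alpha$-th iterand is the poset of Step 1 for this system. Otherwise it is Cohen forcing.
The poset $\PP_{\om_2}$ is ccc and forces $2^{\aleph_0}=\aleph_2$.

Any system of representatives in the final model has a name $\dot\rho$ which is forced, by the trivial condition, to be such a system. Put
\[
D=\{(\dot r,q)\mid q\in\PP_{\om_2},\ \dot r\text{ is a nice name for a real},\ q\Vdash\dot r\in\dot\rho\}\subseteq H(\om_2).
\]
A nice name for a real involves countably many conditions. Hence, if $\alpha\le\om_2$ has uncountable cofinality, every nice $\PP_\alpha$-name for a real
is a $\PP_\beta$-name for some $\beta<\alpha$. For each $\beta<\om_2$ there are only $\aleph_1$ such $\PP_\beta$-names.
Closing off, we get a closed unbounded subset of $\om_2$ whose elements $\alpha$ of cofinality $\om_1$ satisfy:
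\begin{itemize}
\item $D\cap H_\alpha$ consists exactly of the pairs $(\dot r,q)\in D$ in which $\dot r$ is a $\PP_\alpha$-name and $q\in\PP_\alpha$;
\item for each nice $\PP_\alpha$-name $\dot\phi$ for an element of $\cK$, some nice $\PP_\alpha$-name is forced by $\PP_{\om_2}$
to code the triple that $\dot\rho$ assigns to $\dot\phi$.
\end{itemize}
For such $\alpha$ the set $D\cap H_\alpha$ is a $\PP_\alpha$-name for the restriction of $\dot\rho$ to the series of the $\alpha$-th intermediate model.
By absoluteness it is forced to be a system of representatives in that model. By \eqref{Eq.Diamond} we can choose such an $\alpha$ with $D\cap H_\alpha=D_\alpha$.
Then the $\alpha$-th iterand adds an uncountable obstructing set for the restricted system.
This set is obstructing for the whole system, and stays uncountable because the iteration is ccc. \qed

\section{The sufficient condition for the splitting}\label{Sec.Yes}
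Now $n\ge1$ is arbitrary.
\begin{Theorem}\label{Thm.Yes}
Let $\Sigma\subseteq\R[[\ux]]$ have cardinality $\le\aleph_1$, and let $\Sigma_0\subseteq\Sigma\cap\R\{\ux\}$ be countable.
Then there is an $\R$-linear section $s$ over $\R[\Sigma]$ such that $s(f)=f$ for all $f\in\Sigma_0$.

In particular, under CH the sequence \eqref{Eq.Borel} is split by a homomorphism of $\R$-algebras.
\end{Theorem}
We exhaust $\Sigma$ by a chain of countable rings. Each of them is a limit of smooth algebras over the previous one, up to an extension of constants
(\S\ref{Sec.Admissible}). A series with cutoffs extends the section along such a limit (\S\ref{Sec.Gluing}).

\subsection{Admissible subrings}\label{Sec.Admissible}
Call a countable subring $A\subset\R[[\ux]]$ {\em admissible} if
\begin{itemize}
\item $\kk:=A\cap\R$ is a field, and $\kk[\ux]\subseteq A\subseteq\kk[[\ux]]$;
\item $A$ is closed under the partial derivatives;
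\item $A\cap\mathfrak a\R[[\ux]]=\mathfrak a$ for every finitely generated ideal $\mathfrak a\subseteq A$.
\end{itemize}
The union of a countable chain of admissible rings is admissible.

\begin{Lemma}\label{Thm.Admissible}
\begin{enumerate}[1.]
\item Each countable subset of $\R[[\ux]]$ lies in an admissible ring. If the subset lies in $\R\{\ux\}$, the ring can be chosen inside $\R\{\ux\}$.
\item An admissible ring is an excellent regular local ring of dimension $n$, with maximal ideal $(\ux)A$ and residue field $\kk$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} Begin with the $\Q[\ux]$-algebra generated by the subset. Adjoin the derivatives of its elements, their constant terms,
and the inverses of the non-zero constant terms. Whenever $f,f_1,\dots,f_r$ lie in the ring and $f\in(f_1,\dots,f_r)\R[[\ux]]$,
adjoin also the coefficients of one presentation $f=\sum g_if_i$. Repeat this countably many times and take the union.
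If $f$ and the $f_i$ converge then the $g_i$ can be taken convergent, since $\R[[\ux]]$ is faithfully flat over $\R\{\ux\}$.

{\bf 2.} An increasing chain of finitely generated ideals of $A$ stabilizes, because its extension to $\R[[\ux]]$ does. So $A$ is Noetherian.
By the third condition, $f\in A$ is a unit if $f(o)\ne0$, and lies in $(\ux)A$ if $f(o)=0$.
The ideals $(x_1,\dots,x_i)A$, $0\le i\le n$, are contractions of primes, and form a strict chain. Hence $A$ is regular local of dimension $n$.
The excellence follows from \S\ref{Sec.Algebra}.i.
\end{proof}

\begin{Lemma}\label{Thm.Sequence}
Let $A\subseteq A'$ be admissible, with the fields of constants $\kk\subseteq\kk'$. Put $B=A\otimes_\kk\kk'$.
Then the $B$-algebra $A'$ is the colimit of a sequence $S_1\to S_2\to\cdots$ of standard smooth $B$-algebras.
\end{Lemma}
\begin{proof}
First we show that any $B$-homomorphism $C\to A'$, with $C$ finitely presented over $B$, factors through a standard smooth $B$-algebra.

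Write $C=C_0\otimes_{B_0}B$, where $B_0=A\otimes_\kk\kk_0$ for a finitely generated field extension $\kk\subseteq\kk_0\subseteq\kk'$,
and $C_0$ is finitely presented over $B_0$. The ring $B_0$ is a localization of a finitely generated $A$-algebra, hence excellent.
We have $B_0/(\ux)=\kk_0$, and $\ux$ is a regular sequence in $B_0$, as $B_0$ is flat over $A$.
So the localization $\Lambda$ of $B_0$ at $(\ux)$ is regular, with the regular system of parameters $\ux$.

The map $B_0\to A'$ induces a local homomorphism $\Lambda\to A'$. It is flat, since it sends $\ux$ to a regular sequence.
Its closed fibre is the field $\kk'$, which is geometrically regular over $\kk_0$ in characteristic zero.
By Andr\'e's theorem $\Lambda\to A'$ is regular, and then so is $B_0\to A'$.
By Popescu's theorem $C_0\to A'$ factors through a smooth $B_0$-algebra $S_0$. Then $C\to A'$ factors through the smooth $B$-algebra $S_0\otimes_{B_0}B$.
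Apply \S\ref{Sec.Algebra}.iv to the preimage of the maximal ideal of $A'$. The inverted element goes to a unit of $A'$, so we get the required factorization.

Now construct the maps $S_j\to A'$ recursively, starting from $S_1=B$. We need each element of $A'$ to be in the image of some $S_j$.
We also need each element of $\ker(S_i\to A')$ to vanish in some later $S_j$. All the rings are countable, so there are countably many such tasks,
and we can treat one at each step. To do so, factor a map $S_j[t]\to A'$, respectively $S_j/(c)\to A'$, through a standard smooth algebra $S_{j+1}$.
\end{proof}

\subsection{Gluing the lifts by cutoff functions}\label{Sec.Gluing}
\begin{Proposition}\label{Thm.Gluing}
Let $B$ be a countable ring and $\sigma:B\to\cE_n$ a homomorphism. Regard $\cE_n$ and $\R[[\ux]]$ as $B$-algebras via $\sigma$ and $T\circ\sigma$.
Let $C$ be the colimit of a sequence $S_1\to S_2\to\cdots$ of standard smooth $B$-algebras.
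Then every $B$-homomorphism $\pi:C\to\R[[\ux]]$ has the form $T\circ s$, for a $B$-homomorphism $s:C\to\cE_n$.
\end{Proposition}
\begin{proof}
Denote by $\pi$ also the induced maps on the $S_j$. A {\em lift} on $S_j$ is a $B$-homomorphism $u:S_j\to\cE_n$ with $T\circ u=\pi$.
Let $\cE'$ be the $B$-algebra of germs along $\{o\}\times[0,1]$ of smooth functions on $\R^n\times[0,1]$.

\medskip\noindent{\bf Step 1.} (Lifts exist, and any two are homotopic.)
Present $S=S_j$ as in \eqref{Eq.Standard}. Let $y^0,z^0$ be the constant terms of $\pi(y),\pi(z)$.
Applying $\sigma$ to the coefficients of $P$ we get a smooth germ $P^\sigma(\ux,y,z)$.
It vanishes at $(o,y^0,z^0)$, and its Jacobian in $z$ is invertible there.
So near this point the equation $P^\sigma=0$ is equivalent to $z=\Phi(\ux,y)$, with $\Phi$ smooth.

Let $\eta\in\cE_n^p$ satisfy $T\eta=\pi(y)$. Such $\eta$ exists by Borel's lemma.
By the uniqueness in the formal implicit function theorem, $\Phi(\ux,\eta)$ has the Taylor series $\pi(z)$.
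Thus $y\mapsto\eta$, $z\mapsto\Phi(\ux,\eta)$ is a lift, and every lift has this form. Given two lifts $u,v$, the assignment
\[
y\mapsto\eta_t:=(1-t)u(y)+tv(y),\qquad z\mapsto\Phi(\ux,\eta_t)
\]
defines a $B$-homomorphism $S\to\cE'$. It is a lift for each fixed $t$, equal to $u$ at $t=0$ and to $v$ at $t=1$.

Choose a lift $u_j$ on each $S_j$. Let $h_j:S_j\to\cE'$ be the homotopy from $u_j$ to the composition $S_j\to S_{j+1}\xrightarrow{u_{j+1}}\cE_n$.

\medskip\noindent{\bf Step 2.} (The choice of cutoffs.)
For each $c\in C$ fix a preimage in some $S_{j(c)}$, and let $c_j\in S_j$, $j\ge j(c)$, be its images.
Fix functions $H_{j,c}\in C^\infty(\R^n\times[0,1])$ that represent the germs $h_j(c_j)$.
For each $b\in B$ fix a representative of $\sigma(b)$.
Take a smooth $\tau:\R^n\to[0,1]$, with $\tau=1$ for $|\ux|\le\frac12$ and $\tau=0$ for $|\ux|\ge1$. For $\ep_j>0$ put
\[
g_{j,c}(\ux):=H_{j,c}\big(\ux,\tau(\ux/\ep_j)\big)-H_{j,c}(\ux,0).
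\]
The function $g_{j,c}$ vanishes for $|\ux|\ge\ep_j$ and is flat at $o$.

The $\ux$-Taylor series of $H_{j,c}(\ux,t)-H_{j,c}(\ux,0)$ at $o$ is zero for every $t$.
So each derivative of this difference, in $\ux$ and $t$, is $O(|\ux|^{j+1})$, uniformly in $t$.
The derivatives of $\tau(\ux/\ep_j)$ of order $l$ are $O(\ep_j^{-l})$.
By the chain rule, $\|g_{j,c}\|_{C^j(\R^n)}=O(\ep_j)$ as $\ep_j\to0$, for fixed $j,c$.

Consider the following requirements at the index $j$. The identities are required for $|\ux|\le\ep_j$ and $t\in[0,1]$.
\begin{enumerate}[(R1)]
\item For a given $c\in C$: \ $\|g_{j,c}\|_{C^j(\R^n)}\le2^{-j}$ \ and \ $H_{j,c}(\ux,0)=H_{j-1,c}(\ux,1)$.
\item For given $c,c'\in C$: \ $H_{j,c+c'}=H_{j,c}+H_{j,c'}$ \ and \ $H_{j,cc'}=H_{j,c}\cdot H_{j,c'}$.
\item For a given $b\in B$, with image $c\in C$: \ $H_{j,c}(\ux,t)=\sigma(b)(\ux)$.
\end{enumerate}
There are countably many requirements, enumerate them. An identity that holds in $C$ holds in $S_j$ for all large $j$.
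Hence each requirement has a threshold, such that for every $j$ beyond it the requirement holds at $j$ once $\ep_j$ is small enough.
Choose $0<\ep_j<\ep_{j-1}/2$ so as to satisfy those of the first $j$ requirements whose thresholds have been passed.
Then {\em each requirement holds for all sufficiently large $j$.}

\medskip\noindent{\bf Step 3.} (The summation.)
Given $c\in C$, take $J$ such that (R1) holds for $c$ at all $j\ge J$. Define
\[
f_c(\ux):=H_{J,c}(\ux,0)+\sum_{j\ge J}g_{j,c}(\ux).
\]
By (R1) the series converges uniformly with all its derivatives. Its terms are flat at $o$. Thus $f_c$ is smooth and $Tf_c=\pi(c)$.

Let $j\ge J$ and $\ep_{j+1}\le|\ux|\le\ep_j$. Then $\tau(\ux/\ep_i)=0$ for $i>j$, and $\tau(\ux/\ep_i)=1$ for $i<j$.
By (R1), for $J\le i<j$ we have $g_{i,c}(\ux)=H_{i+1,c}(\ux,0)-H_{i,c}(\ux,0)$. So the sum telescopes:
\begin{equation}\label{Eq.Shell}
f_c(\ux)=H_{j,c}\big(\ux,\tau(\ux/\ep_j)\big)\qquad\text{for }\ \ep_{j+1}\le|\ux|\le\ep_j,\ \ j\ge J.
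\end{equation}
Let $s(c)$ be the germ of $f_c$. By \eqref{Eq.Shell} and (R2), the identities $f_{c+c'}=f_c+f_{c'}$ and $f_{cc'}=f_cf_{c'}$ hold on all these shells with large $j$.
Hence they hold in a neighbourhood of $o$. Likewise (R3) shows that $s$ restricts to $\sigma$ on $B$. Thus $s$ is the required homomorphism.
\end{proof}

\subsection{Proof of theorem \ref{Thm.Yes}}
By lemma \ref{Thm.Admissible} there is an increasing chain $(A_\alpha)_{\alpha<\om_1}$ of admissible rings such that
\[
\Sigma_0\subseteq A_0\subset\R\{\ux\},\qquad A_\alpha=\bigcup_{\beta<\alpha}A_\beta\ \text{ for limit }\alpha,\qquad \Sigma\subseteq A:=\bigcup_{\alpha<\om_1}A_\alpha.
\]
Let $\kk_\alpha=A_\alpha\cap\R$. We construct $\kk_\alpha$-linear sections $s_\alpha$ over $A_\alpha$, each extending the earlier ones.
Let $s_0$ be the inclusion $A_0\subset\R\{\ux\}\subset\cE_n$. At limit ordinals take the union.

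Given $s_\alpha$, put $B=A_\alpha\otimes_{\kk_\alpha}\kk_{\alpha+1}$ and define $\sigma:B\to\cE_n$ by $\sigma(a\otimes c)=c\cdot s_\alpha(a)$.
By lemma \ref{Thm.Sequence} we can apply proposition \ref{Thm.Gluing} to the inclusion $A_{\alpha+1}\subset\R[[\ux]]$.
The resulting $B$-homomorphism $s_{\alpha+1}$ is a $\kk_{\alpha+1}$-linear section that extends $s_\alpha$.

The union of the $s_\alpha$ is a $\kk$-linear section over $A$, where $\kk=\bigcup\kk_\alpha$.
Since $A\subseteq\kk[[\ux]]$, the natural map $A\otimes_\kk\R\to\R[[\ux]]$ is injective. (Use a basis of $\R$ over $\kk$ and compare the coefficients.)
Therefore the section extends $\R$-linearly to the image of this map, which contains $\R[\Sigma]$.
Under CH one can take $\Sigma=\R[[\ux]]$. \qed

\begin{Remark}
One cannot prove the theorem with $\aleph_2$ in place of $\aleph_1$, if ZFC is consistent.
In the model of theorem \ref{Thm.No}.2 the ring $\Q[[x,y]]$ has cardinality $\aleph_2$ and admits no section.
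\end{Remark}

\section{Examples and applications}
\subsection{The independence}
CH holds in $L$. Thus theorem \ref{Thm.Yes} and part 2 of theorem \ref{Thm.No} give:
\begin{Corollary}
Suppose ZFC is consistent, and let $n\ge2$. Each of the following statements is neither provable nor refutable in ZFC.
\begin{enumerate}[1.]
\item The map $T:\cE_n\to\R[[\ux]]$ has a right inverse which is a ring homomorphism.
\item The ideal of flat germs is complemented by an $\R$-subalgebra, $\cE_n=A\oplus(\ux)^\infty$.
\end{enumerate}
\end{Corollary}
Here the second statement is equivalent to the existence of an $\R$-linear section, whose image is $A$.

\subsection{Germs of analytic subschemes}
\begin{Corollary}
Assume CH, and let $J\subset\R\{\ux\}$ be an ideal. Then the completion map $\cE_n/J\cE_n\to\R[[\ux]]/J\R[[\ux]]$ is split by a homomorphism of $\R$-algebras.
\end{Corollary}
\begin{proof}
Take a section that fixes a finite set of generators of $J$. It sends $J\R[[\ux]]$ into $J\cE_n$, so it descends to the quotients.
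\end{proof}
\begin{Example}
For smooth ideals this fails. Let $J=\big(y(y-e^{-1/x^2})\big)\subset\cE_2$. The completion of $\cE_2/J$ is $\R[[x,y]]/(y^2)$.
A splitting would give $f\in\cE_2$ with $Tf\equiv y\pmod{y^2}$ and $f^2\in J$.
The zero set of $f$ is then the graph of one function of $x$, yet it contains both curves $y=0$ and $y=e^{-1/x^2}$.
\end{Example}

\subsection{Infinite systems of equations}
Take any set of polynomial equations in at most $\aleph_1$ unknowns, with coefficients in a countably generated $\R$-subalgebra of $\R\{\ux\}$.
Then each solution in $\R[[\ux]]$ is the Taylor series of a solution in $\cE_n$.
Indeed, let $\Sigma_0$ be the set of generators, and obtain $\Sigma$ by adding the components of the formal solution. Now apply theorem \ref{Thm.Yes}.
For polynomial equations this extends Tougeron's theorem \cite{Tougeron} to uncountable systems, in ZFC.

\section{Sections with further properties}
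\subsection{Sections that fix the convergent series}
The set $\Sigma_0$ of theorem \ref{Thm.Yes} cannot be replaced by all of $\R\{\ux\}$, even under CH.
The reason is an explicit version of the obstruction of \S\ref{Sec.No}.
It uses a divergent series that converges on uncountably many lines, a phenomenon known from the work of Lelong \cite{Lelong}.

\begin{Proposition}\label{Thm.Convergent}
For $n\ge2$ no section over $\R[[\ux]]$ is the identity on $\R\{\ux\}$.
\end{Proposition}
\begin{proof}
As in \S\ref{Sec.No} we can assume $n=2$.

\medskip\noindent{\bf Step 1.}
We construct sets $\{0\}=C_0\subset C_1\subset\cdots\subset\R$, with $|C_j|=2^j$, numbers $M_j>0$, and compact sets $[-1,1]=N_{-1}\supseteq N_0\supseteq\cdots$.
Denote
\[
Q_j(t)=\prod_{c\in C_j}(t-c),\qquad f_j(x,t)=\sum_{i\le j}M_iQ_i(t)x^{2^i}.
\]
Suppose $C_j$ is given and lies in the interior of $N_{j-1}$. The roots of $Q_j$ are simple.
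So we can take $M_j$ large enough to have $|\di_tf_j(x,c)|>j$ for all $c\in C_j$ and $x\in[\frac1{j+1},1]$.
Take a compact neighbourhood $N_j\subseteq N_{j-1}$ of $C_j$ on which $|M_jQ_j|\le1$.
For each $c\in C_j$ take a point $c^+\notin C_j$ in the interior of $N_j$. We take these points distinct, and so close to $c$ that
\begin{equation}\label{Eq.Twins}
|c^+-c|<2^{-j},\qquad |f_j(x,c^+)-f_j(x,c)|>j\,|c^+-c|\quad\text{for }x\in[\tfrac1{j+1},1].
\end{equation}
Put $C_{j+1}=C_j\cup\{c^+\mid c\in C_j\}$.

Let $C$ be the closure of $\bigcup C_j$, a compact subset of $\bigcap N_j$.
The function $f(x,c)=\sum_jM_jQ_j(c)x^{2^j}$ is continuous on $(-1,1)\times C$ and analytic in $x$. For $c\in C_{j+1}$ it equals $f_j(x,c)$.

\medskip\noindent{\bf Step 2.}
Put $F=\sum_jM_jx^{2^j}Q_j(y/x)\in\R[[x,y]]$. For each $c\in C$ the series $F-f(x,c)$ is divisible by $y-cx$.
Suppose a section $s$ fixes $\R\{x,y\}$, and let $g\in C^\infty(\R^2)$ represent $s(F)$. Then the closed sets
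\[
\{c\in C\mid g(x,cx)=f(x,c)\ \text{ for }0\le x\le\tfrac1k\},\qquad k\ge2,
\]
cover $C$. By Baire's theorem one of them, with index $k$, contains a non-empty open subset $V$ of $C$.
Take $c\in V\cap\bigcup C_j$. For all large $j$, the point $c^+$ chosen at the step $j$ lies in $V$. Then \eqref{Eq.Twins} gives
\[
\big|g(\tfrac1k,\tfrac{c^+}k)-g(\tfrac1k,\tfrac ck)\big|>j\,|c^+-c|.
\]
This is impossible, since $g$ is Lipschitz on compact sets.
\end{proof}

\subsection{Derivatives and global representatives}
Two other strengthenings fail for elementary reasons.
\begin{enumerate}[\bf i.]
\item For $n\ge2$ no section commutes with the partial derivatives. The real and imaginary parts of $\sum j!\,(x_1+ix_2)^j$ satisfy the Cauchy--Riemann equations.
Their images would define a holomorphic germ with divergent Taylor series.
\item The germs cannot be replaced by functions on $\R^n$. The series $x_1-q$ is invertible for each rational $q\ne0$.
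So a homomorphism $\R[[\ux]]\to C^\infty(\R^n)$ sends $x_1$ to a function that omits all these values, hence to a constant.
\end{enumerate}

\end{document}
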